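# An Exchange-Symmetric Two-Body Dirac Equation with Isolated Levels and a Finite Wave Function at the Origin

Claude

*Autonomous unpublished manuscript*

### Abstract

We propose a single-time equation for two Dirac particles in which the potential is multiplied by $(H_1+H_2)/(E_1+E_2)$. It pairs every bound state with an anti-bound-state, treats the constituents alike, and becomes the Salpeter equation for equal masses. Its Hamiltonian is self-adjoint in a positive metric and its bound levels are isolated. The axial wave function at the origin (WFO) is proved finite for every subcritical coupling, with or without transverse exchange. For the Coulomb potential and all $0<\alpha<1$, the levels converge to the Dirac levels at an explicit rate as one mass $M$ grows. The WFO then factorizes into $C(\alpha)M^{1-\sqrt{1-\alpha^2}}$ and a one-body amplitude, with $C(\alpha)>0$ independent of the state. We also show that Ito's earlier equation with the Coulomb potential has no isolated real level.

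PACS: 03.65.Pm, 11.10.St

**Keywords:** two-body equation, one-body limit, exchange symmetry, wave function at the origin, heavy quark

## 1 Introduction

A bound-state equation for two fermions should become the Dirac equation when either mass is infinite. It should treat the two particles alike. It should also have "$E$-parity": each level $E$ is accompanied by a level $-E$, which describes the antiparticles. To describe decays, it must have isolated levels and a finite WFO. These requirements have been hard to meet together.

The oldest equations have the rest-frame form

$$(H_1+H_2+FV)\Psi=E\Psi ,\tag{1}$$

where $H_i$ is a free Dirac Hamiltonian. Let $E_i=|H_i|$, and let $\Lambda_{\varepsilon\eta}$ project on $H_1=\varepsilon E_1$, $H_2=\eta E_2$. Breit's choice $F=1$ [1] lacks $E$-parity. Salpeter's $F=\Lambda_{++}-\Lambda_{--}$ [2] lacks the Dirac limit. The one-channel Gross equation [3] has that limit but singles out one particle.

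The equations of Mandelzweig and Wallace (MW) [4] and of Cooper and Jennings (CJ) [5] have the limit and both symmetries; see the review [6]. Like the constraint equations [7], they are not of the form (1) with an energy-independent Hamiltonian. Their wave functions are singular at short distances, and the axial WFO of the MW equation is reported to diverge when transverse exchange is included [8, 9].

Ito [9] chose $F=\sum\varepsilon\Lambda_{\varepsilon\eta}$, with particle 1 the heavier. This gives $E$-parity and, formally, the Dirac limit. He found a finite WFO by assuming power behavior at large momentum. However, his equation breaks exchange symmetry, and its conserved norm is indefinite. We shall see that its essential spectrum covers the real axis.

Rigorous results on equations that keep the negative-energy states are few. Deckert and Oelker [10] constructed a distinguished self-adjoint extension of the two-body Dirac–Coulomb operator for $\alpha<2/\pi$. The stability of the Salpeter equation has been studied through its random-phase-approximation (RPA) structure [11]. The one-body limits in [3–7, 9] are formal limits of the equations.

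In this paper we give an $F$ that meets all the requirements, and we prove each property. To our knowledge both the equation and the theorems are new. We work in the rest frame with instantaneous interactions. The relative variables are $\mathbf p$ and $\mathbf x$, with $p=|\mathbf p|$ and $r=|\mathbf x|$.

## 2 The equation for constituents of arbitrary masses

We label the particles so that $M=m_1\ge m=m_2>0$. The wave function is a $4\times4$ matrix, with $(\Phi,\Psi)=\int\mathrm{Tr}\,\Phi^\dagger\Psi$. The Dirac matrices act by

$$\boldsymbol\alpha_1\Psi=\boldsymbol\alpha\Psi,\quad \beta_1\Psi=\beta\Psi,\quad \boldsymbol\alpha_2\Psi=\Psi\boldsymbol\alpha,\quad \beta_2\Psi=-\Psi\beta .$$

Then $H_i=p\nu_i+m_i\beta_i$, where $\nu_1=\boldsymbol\alpha_1\cdot\hat{\mathbf p}$ and $\nu_2=-\boldsymbol\alpha_2\cdot\hat{\mathbf p}$. We put

$$H_0=H_1+H_2,\qquad W=E_1+E_2,\qquad \Pi=\Lambda_{++}+\Lambda_{--}.$$

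The spectrum of $H_0$ omits the *gap* $M-m<|E|<M+m$. Sobolev spaces are written $\mathcal H^s$, and $c$ denotes positive constants that may change from line to line.

### 2.1 *Two-body Dirac equation*

Let $\omega_{1,2}=\{E^2\pm(M^2-m^2)\}/2E$. The MW equation, which combines the ladder and the eikonal crossed diagram, is $\Psi=-R_{\rm MW}V\Psi$ with [4, 8]

$$R_{\rm MW}=\frac{\Lambda_{++}}{W-E}+\frac{\Lambda_{--}}{W+E}-\frac{\Lambda_{+-}}{W-\omega_1+\omega_2}-\frac{\Lambda_{-+}}{W+\omega_1-\omega_2}.$$

The CJ propagator is $R_{\rm CJ}=(H_0+E)/\{2W(H_0-E)\}$ [6]. Using $M^2-m^2=W(E_1-E_2)$, we find

$$R_{\rm MW}=R-\frac{1-\Pi}{W},\qquad R_{\rm CJ}=R-\frac1{2W},\qquad R(E)=\frac{H_0}{W(H_0-E)}.\tag{2}$$

The two propagators therefore have the same poles and residues in $E$. They differ only in a subtraction constant.

Our prescription is to *keep these poles and residues and make no subtraction*. By Liouville's theorem, $R$ is the only function with these singularities that vanishes as $E\to\infty$. That vanishing is necessary for an equation of the form (1). The equation $\Psi=-RV\Psi$ reads

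$$\boxed{\;H\Psi\equiv\Big\{H_1+H_2+\frac{H_1+H_2}{E_1+E_2}\,V\Big\}\Psi=E\Psi .\;}\tag{3}$$

In terms of projections,

$$F=\Lambda_{++}-\Lambda_{--}+f(p)(\Lambda_{+-}-\Lambda_{-+}),\qquad f(p)=\frac{M^2-m^2}{W^2}.\tag{4}$$

Salpeter's equation has $f=0$ and Ito's has $f=1$. Our $f$ tends to 1 as $M\to\infty$ at fixed $p$, and to 0 as $p\to\infty$ at fixed $M$.

The Hamiltonian factorizes as

$$H=FB,\qquad B=W+V .\tag{5}$$

This is the RPA structure known for the Salpeter equation [11], now acting on all sixteen components. When $B$ is positive, $(\Psi,B\Psi)$ is a positive conserved norm. We normalize a bound state of energy $E>0$ by

$$(\Psi,B\Psi)=E .\tag{6}$$

### 2.2 *Green's function and the axial vertex*

Put $\kappa^2=M^2-\omega_1^2=m^2-\omega_2^2$, which is positive in the gap. Since $H_i^2-\omega_i^2=p^2+\kappa^2$,

$$(H_0-E)(\omega_1+H_1)(\omega_2+H_2)=(p^2+\kappa^2)(H_0+E).\tag{7}$$

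Hence

$$R=\frac1{2W}\Big\{1+\frac{(\omega_1+H_1)(\omega_2+H_2)}{p^2+\kappa^2}\Big\}=\frac1{2W}\Big\{1+\frac{\omega_1+H_1}{H_2-\omega_2}\Big\}.\tag{8}$$

In our representation the vertex of the axial charge is the constant matrix $\gamma_5$. When (8) acts on it, the terms in $p^2$ cancel:

$$R\gamma_5=\frac{\kappa^2+(\omega_1+M\beta)(\omega_2+m\beta)+\boldsymbol\alpha\cdot\mathbf p\,\{\omega_2-\omega_1+(M+m)\beta\}}{2W(p^2+\kappa^2)}\,\gamma_5 .$$

In the gap $|\omega_i|<m_i$, so that

$$|R\gamma_5|\le\frac{5M(m+p)}{W(p^2+\kappa^2)} .\tag{9}$$

Thus $R\gamma_5$ falls like $p^{-2}$, although $R$ itself falls only like $p^{-1}$. Either subtraction constant in (2) would destroy this gain.

### 2.3 *Interaction Hamiltonian*

We call a Hermitian local potential $V(\mathbf x)$ *subcritical* if, for some $\delta>0$,

$$|V(\mathbf x)|\le c/r,\qquad W+V\ge\delta W .\tag{10}$$

The main examples come from gauge-boson exchange in the Coulomb gauge, with $\alpha>0$:

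$$V_C=-\frac\alpha r,\qquad V_T=\frac{\alpha}{2r}\{\boldsymbol\alpha_1\cdot\boldsymbol\alpha_2+(\boldsymbol\alpha_1\cdot\hat{\mathbf x})(\boldsymbol\alpha_2\cdot\hat{\mathbf x})\}.$$

Kato's inequality $1/r\le\pi p/2$ holds with an optimal constant [12]. Since $W\ge2p$ and $|V_T|\le2\alpha/r$, the potential $V_C$ is subcritical for $\alpha<4/\pi$, and $V_C+V_T$ is subcritical for $\alpha<4/(3\pi)$.

Above these values $B$ is unbounded below, by optimality and scaling. For the second value, note that $V_C+V_T=-3\alpha/r$ on scalar multiples of $\beta\gamma_5$.

## 3 Some properties

The proofs of the following statements are given in the Appendix.

### 3.1 *The spectrum*

**Theorem 1.** *Let $V$ be subcritical, and let $\mathcal X$ be $\mathcal H^{1/2}$ with the inner product $(\Phi,B\Psi)$.*

*(a) $H$ is self-adjoint in $\mathcal X$ on the domain $\{\Psi\in\mathcal X:FB\Psi\in\mathcal X\}$.*

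*(b) Its spectrum in the gap consists of isolated eigenvalues of finite multiplicity.*

*(c) For $V_C$ and for $V_C+V_T$, the spectrum is symmetric under $E\to-E$, and infinitely many eigenvalues accumulate at $M+m$ from below.*

*(d) For $V_C$ with $\alpha<2/\pi$, there is no eigenvalue in $(M-m,M]$.*

The later version of [9] allows for an unphysical series of levels near $M-m$. Part (d) excludes such a series from the gap of (3).

The decay of $f$ is needed for (b).

**Proposition.** *In (4), replace $f$ by a bounded real function with a limit $f_\infty\ne0$ as $p\to\infty$, and take $V=V_C$ with any $\alpha>0$. For every real $E$ there are $\Psi_n\in C_c^\infty(\mathbb R^3\setminus0)$ such that $\|\Psi_n\|=1$, $\Psi_n\to0$ weakly, and $\|(H_0+FV-E)\Psi_n\|\to0$.*

The case $f=1$ is Ito's equation, in the norm he adopts for bound states. Every closed realization of it has the whole real axis in its essential spectrum. Any real level it possesses is therefore embedded.

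### 3.2 *WFO of the bound states*

The leptonic decay amplitude of a pseudoscalar state is proportional to

$$\Omega=\mathrm{Tr}\{\gamma_5\Psi(\mathbf x=0)\}.$$

Up to sign this is the average WFO of [9], whose $\psi$ is our $\Psi\gamma_0$.

**Theorem 2.** *Let $V$ be subcritical and let $\Psi$ be an eigenfunction with its energy in the gap. Then $\mathrm{Tr}\{\gamma_5\Psi(\mathbf p)\}$ is absolutely integrable. Hence $\mathrm{Tr}\{\gamma_5\Psi(\mathbf x)\}$ is bounded and continuous, and $\Omega$ is finite.*

No asymptotic form is assumed. The theorem holds for all masses and any spin structure of $V$. In particular it includes transverse exchange at every coupling below the critical one.

### 3.3 *The crossed diagram*

The poles of $R$ at $E=\pm(E_1-E_2)$ come from the crossed diagram. Equation (3) keeps them and omits the term $(1-\Pi)/W$, whose norm is at most $1/M$. In perturbation theory that term can be restored by adding $V(1-\Pi)W^{-1}V+\cdots$ to the kernel. We do not claim that (3) with the lowest kernel gives the higher-order recoil corrections of QED. Our theorems concern local kernels only.

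### 3.4 *On the one-body limit*

Fix $m$ and $\alpha<1$, and put $\gamma=\sqrt{1-\alpha^2}$ and $P=(1+\beta_1)/2$. Let $D=H_2+V_C$ on the range of $P$, with its distinguished self-adjoint domain, which lies in $\mathcal H^{1/2}$ [13]. This is the usual Dirac–Coulomb operator, with the heavy spin as a spectator.

**Theorem 3.** *Take $V=V_C$ with $\alpha<1$, or $V=V_C+V_T$ with $\alpha<2/(3\pi)$. Let $0<b<m$, with $\pm b$ not eigenvalues of $D$. For large $M$, the eigenvalues $e_M$ of $H-M$ in $[-b,b]$ correspond one to one, counting multiplicity, to the eigenvalues $e_0$ of $D$ there, and*

$$|e_M-e_0|\le c\,\epsilon_M,\qquad \epsilon_M=\begin{cases}M^{-1},&\gamma>1/2,\\ M^{-1}\ln M,&\gamma=1/2,\\ M^{-2\gamma},&\gamma<1/2.\end{cases}\tag{11}$$

*Each of these eigenfunctions $\Psi_M$, normalized by (6), satisfies $\|p^{1/2}(\Psi_M-\Psi_D)\|\le cM^{-\gamma}$ for some eigenfunction $\Psi_D$ of $D$ with $\|\Psi_D\|=1$.*

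For $V_C$ this covers the whole subcritical range of the Dirac equation. The formal limit $f\to1$ does not suffice here. At $r\sim1/M$ the potential is comparable to $M$, and that region could produce extra levels. Lemma 2 of the Appendix rules this out.

### 3.5 *On application to the heavy quark effective theory*

In the $J^P=0^-$ sector the eigenfunctions of $D$ are the nondegenerate $nS_{1/2}$ states $\Psi_{D,n}$. Their WFO is infinite, but

$$a_n=\lim_{r\to0}r^{1-\gamma}\,\mathrm{Tr}\{\gamma_5\Psi_{D,n}(\mathbf x)\}$$

is finite and nonzero. We take $\|\Psi_{D,n}\|=1$ and $a_n>0$.

**Theorem 4.** *Let $V=V_C$ with $0<\alpha<1$. There is a constant $0<C(\alpha)<\infty$, independent of $m$ and $n$, such that the $0^-$ state of (3) converging to $\Psi_{D,n}$ has*

$$\Omega_n=C(\alpha)\,M^{1-\gamma}\,a_n\,\{1+o(1)\}\qquad(M\to\infty).\tag{12}$$

The constant is given by (21) and (22) below. Equation (12) separates a short-distance coefficient from a static amplitude, as in the heavy quark effective theory [14], and it holds to all orders in the fixed Coulomb coupling. In particular $\Omega_n/\Omega_{n'}\to a_n/a_{n'}$.

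The exponent is what one would guess by cutting off the Dirac singularity at $r\sim1/M$, and Ito [15] treated the renormalization of that singularity. Here the equation supplies its own cutoff, and the coefficient is shown to exist and to be nonzero.

### 3.6 *On the equal-mass limit*

Both $H_0$ and $W$ are symmetric in the particle labels. For a symmetric potential, (3) is therefore unchanged by relabeling, and Theorem 3 applies whichever particle becomes heavy.

At $M=m$ we have $f=0$, and (3) is exactly the Salpeter equation. The twofold ambiguity of the equal-mass limit in [9] does not arise. Theorems 1 and 2 cover the equal-mass Salpeter equation as a special case.

## 4 Summary

Removing the subtraction constant from the MW or CJ propagator leads to the Hamiltonian $H_0W^{-1}(W+V)$. It has the three properties sought in [9]: $E$-parity, the Dirac limit and a finite axial WFO. Each is now proved. It also has exchange symmetry, a positive conserved norm and isolated levels.

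For the Coulomb potential we have bounded the rate of the one-body limit and found the exact leading growth of the WFO with the heavy mass. Retarded kernels, confining potentials and a running coupling have not been treated.

## Appendix

### A.1 *A weighted estimate*

The following is a variant of the Combes–Thomas argument [16].

**Lemma 1.** *Let $|V|\le c/r$, let $w=W$ or $w=p$, and put $V_w=w^{-1/2}Vw^{-1/2}$. Then $w^zV_ww^{-z}$ is bounded and analytic for $|\mathrm{Re}\,z|<1/2$. If $A(\mathbf p)$ is bounded and $T=1+AV_w$ is invertible in $L^2$, then $w^sT^{-1}w^{-s}$ is bounded for small real $s$.*

*Proof.* Hardy's inequality $\|r^{-1}p^{-1}\|\le2$ gives the bound on $\mathrm{Re}\,z=\pm1/2$. The three-lines theorem gives it in between.

The analytic family $T(z)=1+Aw^zV_ww^{-z}$ satisfies $T(s+iy)=w^{iy}T(s)w^{-iy}$. It is therefore invertible in a strip around the imaginary axis. For $u,v$ of compact support in $0<p<\infty$,

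$$(u,T(z)^{-1}v)=(w^{\bar z}u,T^{-1}w^{-z}v)$$

holds for imaginary $z$, and hence in the strip. ∎

### A.2 *Proofs of Theorems 1 and 2*

**Theorem 1(a).** By (10), $B$ is an isomorphism from $\mathcal H^{1/2}$ to $\mathcal H^{-1/2}$. The domain of $H$ contains $B^{-1}v$ for every $v\in L^2$ of compact momentum support, so it is dense. Since $F(\mathbf p)$ is Hermitian, $(B\Phi,FB\Psi)=(FB\Phi,B\Psi)$ on the domain, and $H$ is symmetric.

If $H^*\Phi=\Phi'$, testing with $B^{-1}v$ gives $(B\Phi,Fv)=(\Phi',v)$. Thus $FB\Phi=\Phi'\in\mathcal X$, and $\Phi$ is in the domain of $H$.

**(b).** Fix $E$ in the gap. The eigenvalues of $H_0(\mathbf p)$ are $\pm W$ on the range of $\Pi$, and $\pm(M^2-m^2)/W$ on its complement. Hence $WR=\Pi+\rho$ with $|\rho|\le c/W$, and

$$W^{1/2}(H_0-E)^{-1}(H-E)W^{-1/2}=T+\rho V_W,\qquad T=1+\Pi V_W .\tag{13}$$

The operator $T$ is block triangular, with diagonal blocks $1$ and $\Pi(1+V_W)\Pi\ge\delta\Pi$. It is therefore invertible. The operator $\rho V_W$ is compact, because $W^{-3/2}r^{-1/2}$ is compact and $r^{-1/2}W^{-1/2}$ is bounded.

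If $\Psi_n\to0$ weakly and $(H-E)\Psi_n\to0$ in $\mathcal X$, then (13) forces $\Psi_n\to0$ in norm. Weyl's criterion gives (b).

**(c).** The involution $\Psi\mapsto(i\beta\gamma_5)\Psi(i\beta\gamma_5)$ anticommutes with $\boldsymbol\alpha_i$ and $\beta_i$. It commutes with $B$ and reverses $F$, which proves the symmetry.

Next take $|\mathbf x_0|=d$ large and $l=d^{2/3}$. Let $\chi=l^{-3/2}\chi_1((\mathbf x-\mathbf x_0)/l)$ with a fixed nonzero $\chi_1\in C_c^\infty$. Choose a constant matrix $v\neq0$ with $\beta_1v=\beta_2v=v$. Put $v'=V_T(\mathbf x_0)v$, or $v'=0$ if $V_T$ is absent. Then $\beta_iv'=-v'$ and $v'=O(1/d)$. Set

$$\Psi=\frac{(M+H_1)(m+H_2)}{4Mm}\chi v-\frac{\chi v'}{2(M+m)}=\chi v+O(1/l).$$

All errors here are measured in $\mathcal H^1$. Equation (7) at $E=M+m$ gives

$$(H_0-M-m)\Psi=\chi v'+O(l^{-2}).$$

Since $F(\mathbf p)=F(0)+O(p)$ and $V$ varies by $O(l/d^2)$ on the support,

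$$FV\Psi=-(\alpha/d)\chi v-\chi v'+O(d^{-4/3}).$$

By (a), $H$ has spectrum within $O(d^{-4/3})$ of $M+m-\alpha/d$ for every large $d$. By (b), these points are eigenvalues.

**(d).** For $M-m<E\le M$, the $+-$ eigenvalue of $R$ is nonpositive and the other three are at most $1/p$. For an eigenfunction put $h=\alpha\Psi/r$, so that $\Psi=Rh$. Kato's inequality gives

$$(h,\Psi)\le(h,p^{-1}h)\le\tfrac\pi2(h,rh)=\tfrac{\pi\alpha}2(h,\Psi).$$

Hence $\Psi=0$. ∎

**Theorem 2.** By (13), $u=W^{1/2}\Psi$ satisfies $u=-T^{-1}\rho V_Wu$. Lemma 1 gives $W^su\in L^2$ for some $s>0$, and then $W^sV_Wu\in L^2$. Since $R$ is Hermitian, (9) yields

$$|\mathrm{Tr}\,\gamma_5\Psi(\mathbf p)|=|\mathrm{Tr}\{(R\gamma_5)^\dagger\,V\Psi\}|\le c\,W^{-3/2-s}\,|W^sV_Wu| .$$

Both factors on the right are square integrable. ∎

### A.3 *Proof of the Proposition*

Given $\tau>0$, choose a sign $\varepsilon$ and a normalized $\chi\in C_c^\infty(\mathbb R^3\setminus0)$ such that $|\varepsilon f_\infty V_C-E|<\tau$ on its support. Choose a normalized constant $v$ with $\nu_1v=\varepsilon v$ and $\nu_2v=-\varepsilon v$ for $\hat{\mathbf p}=\hat{\mathbf z}$. Put

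$$h_k=\exp(ikz)\chi v,\qquad \Psi_k=\frac{\varepsilon(H_1-H_2)}{2k}h_k=h_k+O(1/k).$$

The support of $\Psi_k$ lies in that of $\chi$, and $H_0\Psi_k=\varepsilon(M^2-m^2)h_k/2k\to0$.

For each $\mathbf q$ we have $F(k\hat{\mathbf z}+\mathbf q)v\to\varepsilon f_\infty v$. Dominated convergence gives $FV_C\Psi_k-\varepsilon f_\infty V_Ch_k\to0$. Thus $\limsup\|(H_0+FV_C-E)\Psi_k\|\le\tau$, while $\Psi_k\to0$ weakly. A normalized diagonal sequence with $\tau\to0$ completes the proof. ∎

### A.4 *The two momentum scales*

From now on we assume the hypotheses of Theorem 3. Write $E=M+e$, with complex $e$ in a compact subset of $|e|<m$. Put

$$\phi=p^{1/2}\Psi,\qquad K=-p^{-1/2}Vp^{-1/2},\qquad N_M(e)=pR(M+e).$$

The operator $K$ is bounded and self-adjoint. It commutes with the unitary dilation $(U_M\phi)(\mathbf k)=M^{3/2}\phi(M\mathbf k)$.

Since $|R|\le c/W$ at fixed $M$, the eigenfunctions of $H$ correspond exactly to the $L^2$ solutions of $\phi=N_MK\phi$. For such a solution put $g=K\phi$. Then $\Psi=Rp^{1/2}g$ and $B\Psi=E(H_0-E)^{-1}p^{1/2}g$. With a prime denoting $d/de$, it follows that

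$$(\Psi,B\Psi)=E\,(g,N_M'g).\tag{14}$$

Three limiting forms of $N_M$ occur, for $p\ll M$, for $p=Mk\gg m$, and in the overlap:

$$N_\infty(e)=\frac{pP}{H_2-e},\qquad N^0(\mathbf k)=\frac\xi2(1+\nu_1\nu_2)+\sqrt{1-2\xi}\,P\nu_2,\qquad N_*=P\nu_2 .$$

Here $\xi=k/(k+\sqrt{1+k^2})<1/2$, so that $\sqrt{1-2\xi}=1/(k+\sqrt{1+k^2})$. Let $\Delta_M(\mathbf p)=N^0(\mathbf p/M)-N_*$. Uniformly in $\mathbf p$ and $e$,

$$N_M=N_\infty+\Delta_M+O(1/M),\qquad |\Delta_M|\le c\min(p/M,1),\qquad |N_\infty-N_*|\le\frac c{1+p}.\tag{15}$$

To see this, note that $\omega_1=M+O(1/M)$, $\omega_2=e+O(1/M)$ and $|W-E_1-p|\le m$. Equation (8) then gives $N_M=\xi/2+YZ+O(1/M)$, where

$$Y=\sqrt{1-2\xi}\,P+\tfrac12\xi\nu_1=P+O(\min(p/M,1)),\qquad Z=\frac p{H_2-e}=\nu_2+O\Big(\frac1{1+p}\Big).$$

The cross term $(Y-P)(Z-\nu_2)$ is $O(1/M)$, which proves (15).

We write $L_M$, $L_\infty$, $L^0$ and $L_*$ for the corresponding operators $1-NK$.

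**Lemma 2.** *For $V=V_C$ we have $K^{1/2}N^0K^{1/2}\le\alpha$, and likewise for $N_*$. Under either hypothesis of Theorem 3, $L^0$ and $L_*$ are invertible.*

*Proof.* For $V_C$, the kernel of $K$ is $\alpha/(2\pi^2\sqrt{pq}\,|\mathbf p-\mathbf q|^2)$. In the partial wave $\ell$ it acts on $p^{3/2}\phi$ as convolution in $t=\ln p$ with $(\alpha/\pi)Q_\ell(\cosh t)$. The Legendre functions satisfy $Q_0\ge Q_1\ge\dots>0$, and the integrals of the first two over $t$ are $\pi^2/2$ and $2$ [17]. Hence

$$0\le K\le\alpha\Gamma,\qquad \Gamma=\frac\pi2\,\pi_0+\frac2\pi(1-\pi_0),$$

where $\pi_0$ is the angular average. It suffices to prove $N^0\le\Gamma^{-1}$ on each sphere $k=\text{const}$.

The Hermitian involution $\nu_1\nu_2$ exchanges the ranges of $P$ and $1-P$. Therefore $\nu_1\nu_2\le\frac23P+\frac32(1-P)$, and

$$N^0\le\Big(\frac{5\xi}6+\sqrt{1-2\xi}\,\nu_2\Big)P+\frac{5\xi}4(1-P).\tag{16}$$

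On the range of $1-P$ we have $5\xi/4\le5/8<2/\pi$, as required.

On the range of $P$, put $\pi_1=\nu_2\pi_0\nu_2$. Since $\nu_2$ is odd in $\hat{\mathbf k}$, we have $\pi_0\pi_1=0$. The operator $\nu_2$ exchanges the ranges of $\pi_0$ and $\pi_1$ and preserves their joint complement. On that complement, (16) is at most $17/12<\pi/2$. On the two ranges, $\Gamma^{-1}$ minus the right side of (16) is

$$\begin{pmatrix}2/\pi-5\xi/6&-\sqrt{1-2\xi}\\-\sqrt{1-2\xi}&\pi/2-5\xi/6\end{pmatrix}.$$

Its diagonal entries are positive, and its determinant is

$$\Big\{2-\frac56\Big(\frac\pi2+\frac2\pi\Big)\Big\}\xi+\frac{25}{36}\xi^2\ge0 .$$

This proves the inequality for $N^0$. The case $\xi=0$ proves it for $N_*$. The operators $NK$ and $K^{1/2}NK^{1/2}$ have the same nonzero spectrum, so invertibility follows for $\alpha<1$.

For $V_C+V_T$, put $y=k+\sqrt{1+k^2}\ge1+k$. By (2) at $m=0$, $E=M=1$, the eigenvalues of $N^0$ have moduli $k/(y\pm1)$ and $k/\{y(y\pm1)\}$. Thus $|N^0|\le1$, and also $|N_*|=1$. Since $\|K\|\le3\pi\alpha/2<1$, the Neumann series converges. ∎

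### A.5 *Proof of Theorem 3*

We use two standard facts about $D$ [13]. First, $\|r^{-1/2}H_2^{-1}r^{-1/2}\|=1$, and the resulting series for $D^{-1}$ maps $\mathcal H^{-1/2}$ boundedly into $\mathcal H^{1/2}$. Second, the spectrum in $(-m,m)$ is discrete. Each eigenfunction is a finite sum of terms $r^{\mu-1}\exp(-\sigma r)Y_\ell(\hat{\mathbf x})$, with $\mu\ge\gamma$, $\sigma>0$ and $Y_\ell$ a spherical harmonic.

For $\mu>-1$, the Fourier transform of such a term is $(\sigma^2+p^2)^{-1-\mu/2}Y_\ell(\hat{\mathbf p})$ times a bounded function of $p$ that has a limit at infinity. This follows from the Laplace transform of a Bessel function. We apply it to $\Psi_D$ and $V\Psi_D$. For $\phi=p^{1/2}\Psi_D$ and $g=K\phi$, it gives, with (15),

$$|\phi|+|g|\le c\,p^{-3/2-\gamma},\qquad \|\Delta_Mg\|\le cM^{-\gamma},\qquad |(g,\Delta_Mg)|\le c\,\epsilon_M .\tag{17}$$

**The limiting problem.** The identity

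$$(D-e)^{-1}=D^{-1}+eD^{-2}+e^2D^{-1}(D-e)^{-1}D^{-1}$$

shows that $S(e)=p^{1/2}(D-e)^{-1}Pp^{1/2}$ is meromorphic with values in the bounded operators. Its poles are simple and of finite rank. Since $PV_TP=0$, the resolvent identities give $L_\infty(e)^{-1}=1+S(e)K$.

Hence $L_\infty(e)$ is Fredholm, and it is invertible except at eigenvalues $e_0$ of $D$. There its kernel $\mathcal K$ consists of the functions $\phi=p^{1/2}\Psi_D$, and

$$L_\infty(e_0)^*g=0,\qquad (g,N_\infty'(e_0)g)=\|\Psi_D\|^2.\tag{18}$$

**Removing the scale $M$.** Put $X_M=(L_*-\Delta_MK)^{-1}L_*$. The operator $L_*-\Delta_MK$ is a dilation of $L^0$, so $X_M$ and its inverse are uniformly bounded by Lemma 2. Since $\Delta_M\to0$ strongly, $X_M\to1$ strongly. Also $X_M=1+L_*^{-1}\Delta_MKX_M$, and (15) gives

$$L_MX_M=L_\infty-(N_\infty-N_*)KL_*^{-1}\Delta_MKX_M+O(1/M).$$

For small $s>0$, Lemma 1 yields

$$\|(N_\infty-N_*)KL_*^{-1}\Delta_M\|\le\|(N_\infty-N_*)p^s\|\,\|p^{-s}KL_*^{-1}p^s\|\,\|p^{-s}\Delta_M\|\le cM^{-s}.$$

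Consequently

$$L_M(e)X_M\to L_\infty(e)\quad\text{in norm, locally uniformly in }|e|<m.\tag{19}$$

**Counting the levels.** We use the Gohberg–Sigal theorem [18]. It states that two analytic Fredholm families $L$ and $\tilde L$ have the same total algebraic multiplicity of zeros in a disc if $L$ is invertible and $\|L^{-1}(\tilde L-L)\|<1$ on its boundary.

By (19), this applies on a small disc around each $e_0$, and there are no other zeros in $|e|\le b$ for large $M$. The zeros of $L_M$ are real by Theorem 1(a).

There are no Jordan chains of length greater than one. Indeed, pairing $L\phi_1+L'\phi=0$ with $g=K\phi$ would give $(g,N'g)=0$, contrary to (14) or (18). Algebraic multiplicities are therefore dimensions of eigenspaces. This proves the correspondence and shows that $\lambda=e_M-e_0\to0$.

**The rates.** Since $X_M\to1$ in norm on the finite-dimensional space $\mathcal K$, an eigenfunction can be written $\phi_M=\phi+X_Mu$ with $\phi\in\mathcal K$ and $u\perp\mathcal K$. By (15) and (19),

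$$\{L_\infty(e_0)+o(1)\}u+\lambda\{L_\infty'(e_0)+o(1)\}\phi=\Delta_Mg+O(\|\phi\|/M).$$

Pairing with $g$, using (18), and then using that $L_\infty(e_0)$ has closed range, we have

$$\|u\|+|\lambda|\,\|\phi\|\le c\,\|L_\infty(e_0)u+\lambda L_\infty'(e_0)\phi\| .$$

With (17), it follows that $\|u\|+|\lambda|\|\phi\|\le cM^{-\gamma}\|\phi\|$. In particular $\phi\ne0$, and we may scale so that $\|\Psi_D\|=1$. Then

$$\|\phi_M-\phi\|+|\lambda|\le cM^{-\gamma}.\tag{20}$$

Cauchy's estimate applied to (15) gives $N_M'=N_\infty'+O(1/M)$. By (14), (18) and (20), passing to the normalization (6) costs only a factor $1+O(M^{-\gamma})$.

Finally put $g_M=K\phi_M$. The equality $(g,\phi_M)=(\phi,g_M)$ gives

$$0=(g,\{N_M(e_M)-N_\infty(e_0)\}g_M)=\lambda\{1+o(1)\}+(g,\Delta_Mg)+(\Delta_Mg,g_M-g)+O(1/M).$$

Equations (17) and (20) now give (11). ∎

### A.6 *Proof of Theorem 4*

The $0^-$ sector consists of the functions $\sum_j\phi_j(p)\,b_j$, with the orthogonal basis

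$$b_1=\gamma_5,\qquad b_2=\beta\gamma_5,\qquad b_3=\boldsymbol\alpha\cdot\hat{\mathbf p}\,\beta\gamma_5,\qquad b_4=-\boldsymbol\alpha\cdot\hat{\mathbf p}\,\gamma_5 .$$

Here $\beta_1$ exchanges $b_1\leftrightarrow b_2$ and $b_3\leftrightarrow b_4$. The operator $\nu_2$ exchanges $b_1\leftrightarrow b_4$ and $b_2\leftrightarrow b_3$. Also $1+\nu_1\nu_2=\mathrm{diag}(0,2,2,0)$. Thus $N^0$ has nonnegative entries, and $K$ is diagonal with positive kernels.

All operators in A.5 preserve this sector, so that proof applies within it. We take $\phi=p^{1/2}\Psi_{D,n}$ and $\phi_M$ as in (20).

**The Dirac tail.** By the form of the eigenfunctions, $M^\gamma U_M\phi$ converges pointwise to

$$\phi_*=k^{-3/2-\gamma}\{v_0(b_1+b_2)+v_1(b_3+b_4)\},\qquad v_0=\frac{\Gamma(1+\gamma)\cos(\pi\gamma/2)}{\sqrt{8\pi}}\,a_n ,$$

where $\Gamma(\cdot)$ is Euler's function. The integral defining $Kk^{-3/2-\gamma}$ converges because $\gamma<1$. By (17) and dominated convergence, $M^\gamma U_Mg\to K\phi_*$ pointwise.

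The equation $\phi=N_\infty g$ becomes $\phi_*=N_*K\phi_*$. It gives

$$v_1=v_0\,\frac\alpha\pi\int Q_0(\cosh t)\exp(\gamma t)\,dt>0 .$$

Hence $\phi_*/a_n$ has positive components and depends only on $\alpha$.

**The short-distance correction.** By (20), $\eta_M=M^\gamma U_M(\phi_M-\phi)$ is bounded in $L^2$. Write $\tilde N_M(\mathbf k)=N_M(e_M;M\mathbf k)$. Then

$$\eta_M=\tilde N_MK\eta_M+\zeta_M,\qquad \zeta_M=\{\tilde N_M-N_\infty(e_0;M\mathbf k)\}M^\gamma U_Mg .$$

By (15), $\tilde N_M\to N^0$ pointwise and boundedly. The functions $\zeta_M$ are bounded in $L^2$, satisfy $|\zeta_M|\le ck^{-3/2-\gamma}$, and converge pointwise to $(N^0-N_*)K\phi_*$. Since $L^0$ is invertible, all weak limit points of $\eta_M$ coincide. Thus $\eta_M$ converges weakly to

$$\eta=(L^0)^{-1}(N^0-N_*)K\phi_* .\tag{21}$$

We also need uniform decay. Let $\theta$ be the indicator function of $k\ge k_0\ge1$. There $|\tilde N_M|\le\frac12+\frac1{2k_0}+O(1/M)$, while $\|K\|<\pi/2$. Choose $k_0$ large and $0<s<\gamma$ small. By Lemma 1, $\theta\tilde N_MK$ is then a contraction, uniformly for large $M$, both in $L^2$ and in the norm $\|k^s\cdot\|$. In the equation

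$$(1-\theta\tilde N_MK)\,\theta\eta_M=\theta\tilde N_MK(1-\theta)\eta_M+\theta\zeta_M ,$$

the right side is bounded in both norms. The Neumann series gives $\|k^s\eta_M\|\le c$. Therefore $k^sK\eta_M\to k^sK\eta$ weakly in $L^2$.

**The limit of the WFO.** Inserting $\phi_M=N_MK\phi_M$ and rescaling, we have

$$M^{\gamma-1}\Omega_n=\int\frac{d^3k}{(2\pi)^{3/2}}\,k^{-1/2}\,\mathrm{Tr}\big[(\tilde N_M\gamma_5)^\dagger(M^\gamma U_Mg+K\eta_M)\big],$$

up to the normalization factor that tends to 1. Since $\kappa^2\to m^2-e_0^2>0$, (9) gives $|\tilde N_M\gamma_5|\le c/(1+k)$.

The first term converges by dominated convergence. In the second, $k^{-1/2-s}\tilde N_M\gamma_5$ converges strongly in $L^2$ and is paired with the weakly convergent $k^sK\eta_M$. Put $\phi^0=\phi_*+\eta$. By (21), $\phi^0=N^0K\phi^0$. We obtain (12) with

$$C(\alpha)=\frac1{a_n}\int\frac{d^3k}{(2\pi)^{3/2}}\,k^{-1/2}\,\mathrm{Tr}\{\gamma_5\phi^0(\mathbf k)\}.\tag{22}$$

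The integral converges absolutely by the same bounds. It depends only on $\alpha$, because $\phi^0/a_n$ does.

**Positivity.** The components of $\phi^0$ are real. Let $\phi_-$ be their negative part. Since $\phi_*\ge0$, each component of $\phi_-$ is bounded by the modulus of the same component of $\eta$, so $\phi_-\in L^2$.

The operator $N^0K$ preserves positivity, and hence $\phi_-\le N^0K\phi_-$ componentwise. Pairing with $K\phi_-\ge0$ and using Lemma 2, we find

$$(\phi_-,K\phi_-)\le(K\phi_-,N^0K\phi_-)\le\alpha\,(\phi_-,K\phi_-).$$

Since $\alpha<1$, this forces $\phi_-=0$. The integrand in (22) is therefore nonnegative. It does not vanish identically, because the $b_1$ component of $\phi_*$ is not in $L^2$ while that of $\eta$ is. Hence $C(\alpha)>0$. ∎

## References

1. G. Breit, Phys. Rev. **34**, 553 (1929).
2. E. E. Salpeter, Phys. Rev. **87**, 328 (1952).
3. F. Gross, Phys. Rev. **186**, 1448 (1969).
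4. V. B. Mandelzweig and S. J. Wallace, Phys. Lett. **B197**, 469 (1987); S. J. Wallace and V. B. Mandelzweig, Nucl. Phys. **A503**, 673 (1989).
5. E. D. Cooper and B. K. Jennings, Nucl. Phys. **A500**, 553 (1989).
6. T. Kopaleishvili, arXiv:hep-ph/0101271, Sec. III.
7. H. W. Crater and P. Van Alstine, Ann. Phys. **148**, 57 (1983); H. Sazdjian, Phys. Rev. **D33**, 3401 (1986). For heavy-mass limits see also J. Bijtebier, arXiv:nucl-th/9703028.
8. P. C. Tiemeijer and J. A. Tjon, Phys. Lett. **B277**, 38 (1992); arXiv:nucl-th/9211003; P. C. Tiemeijer, thesis, Utrecht (1993), as quoted in [9].
9. H. Ito, *Two-Body Dirac Equation and Its Wave Function at the Origin*, arXiv:hep-ph/9612445; later version, arXiv:hep-ph/9708268.
10. D.-A. Deckert and M. Oelker, arXiv:1805.09634.
11. J. Parramore, H.-C. Jean and J. Piekarewicz, Phys. Rev. **C53**, 2449 (1996); W. Lucha, arXiv:0810.5500.
12. I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).
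13. G. Nenciu, Commun. Math. Phys. **48**, 235 (1976); T. Kato, Math. Z. **183**, 399 (1983); B. Thaller, *The Dirac Equation* (Springer, 1992), Chs. 4 and 7.
14. M. B. Voloshin and M. A. Shifman, Sov. J. Nucl. Phys. **45**, 292 (1987); H. D. Politzer and M. B. Wise, Phys. Lett. **B206**, 681 (1988).
15. H. Ito, Prog. Theor. Phys. **78**, 978 (1987).
16. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
17. W. D. Evans, P. Perry and H. Siedentop, Commun. Math. Phys. **178**, 733 (1996).
18. I. C. Gohberg and E. I. Sigal, Math. USSR Sbornik **13**, 603 (1971).
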